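\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\kb}{k_{\rm B}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\eF}{\varepsilon_F}

\begin{document}

\title{Exact information cost of the work distribution of a Maxwell demon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least information that a Maxwell demon needs to produce a given distribution of work. It equals $\max_{0\le\lambda\le1}\av{\ln(1-\lambda+\lambda e^{w})}$, where $w$ is the work extracted beyond the free energy drop, in units of $\kb T$. The generalized second law is the case $\lambda=1$. The bound holds for repeated classical and quantum feedback and cannot be improved for any work histogram. We also find the exact cost for two-state engines. For a single-electron box operated quasistatically, it equals the mutual information available to the feedback, even when measurement errors are so frequent that no work is gained on average.
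\end{abstract}

\maketitle

A single heat bath yields no net work in a cycle, unless the cycle is steered by observations of thermal fluctuations. Such steering is the task of a Maxwell demon~\cite{Szilard,Review}. Fluctuation theorems have made its limits quantitative. The generalized Jarzynski equality (GJE)~\cite{Jarzynski,SU2010,HV,SU2012} implies that the mean gain is at most $\kb T$ times the acquired mutual information. Following a colloidal demon~\cite{Toyabe}, Koski \emph{et al.}~\cite{Koski} tested this equality in a single-electron box with a tunable measurement error. They also found that, for a fixed protocol, the mean work falls well short of the bound as the error grows. Refined bounds subtract the information that is unavailable~\cite{Ashida,Almanza} or left unused~\cite{SU2012b,RP}, or use an entropy production inferred from the measurement record~\cite{Potts}. A recent experiment compared three such bounds and found none to be the tightest in all regimes~\cite{RBP}. Other bounds rely on the fluctuations~\cite{Vidrighin} or the dynamics~\cite{Leighton} of the uncontrolled system. These results leave open how much information is needed to produce the full distribution of work that an experiment records.

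In this Letter, we answer this question exactly. Consider a system that starts in equilibrium at temperature $T$, is measured any number of times, and is driven by a protocol that depends causally on the record $m=(m_1,m_2,\dots)$. We write
\be
w:=-(W-\Delta F)/\kb T,
\ee
where $W$ is the applied work and $\Delta F$ the change in free energy. Our only physical input is the Jarzynski equality (JE)~\cite{Jarzynski}: if the protocol that belongs to a fixed $m$ is run blindly, then $\av{e^w}=1$. Let $P_m(\omega)$ be the probability of the trajectory $\omega$ in this blind run. Under feedback, the joint probability is $P(\omega,m)=P_m(\omega)C(m|\omega)$, where $C$ is the product of the conditional probabilities of the individual readings. The stochastic information is $I:=\ln[C(m|\omega)/P(m)]$~\cite{HV,SU2012}. For a single measurement of the initial state $n$, it reduces to $\ln[P(n|m)/P(n)]$ and $\av I$ is the mutual information. For repeated measurements, $\av I$ is the transfer entropy.

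Wherever $C>0$, we have $P(\omega,m)e^{-I}=P(m)P_m(\omega)$. Normalization and the JE therefore give the known relations
\be\label{eq:pair}
A_0:=\av{e^{-I}}\le1,\qquad A_1:=\av{e^{w-I}}\le1 .
\ee
If $A_0=1$, the condition $C>0$ excludes no blind trajectory, so that $A_1=1$ as well. This is the GJE. The second relation in Eq.~\eqref{eq:pair} implies the generalized second law
\be\label{eq:SL}
\av I\ge\av w .
\ee

Our main result is that, for every distribution $P$ of $w$ with $\av{|w|}<\infty$,
\be\label{eq:main}
\inf\,\av I=\cJ[P]:=\max_{0\le\lambda\le1}\av{\ln G_\lambda},
\ee
where $G_\lambda:=1-\lambda+\lambda e^{w}$ and the infimum runs over all feedback processes whose work distribution is exactly $P$. Thus $\av I\ge\cJ[P]$ always holds, and no bound that uses only the work distribution can be stronger. The endpoints $\lambda=0$ and $\lambda=1$ give $\av I\ge0$ and Eq.~\eqref{eq:SL}.

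The functional $\cJ$ is familiar in statistics as the least relative entropy from $P$ to a distribution with $\av{e^w}\le1$~\cite{Honda}. It is also the best growth rate of a gambler who stakes a fraction $\lambda$ of the capital at payoff $e^w$, and the lower bound is in the spirit of the Barron--Cover bound on the value of side information~\cite{Barron}. Earlier links between gambling and feedback~\cite{Vinkler,Hirono,Arcos} treat the control protocol as the bet. Here the bet is placed afterwards, on the recorded work, and it measures the demon's information.

The lower bound uses both relations in Eq.~\eqref{eq:pair}. They give $\av{G_\lambda e^{-I}}\le1$, and since $\ln y\le y-1$,
\be\label{eq:lower}
\av{\ln G_\lambda}-\av I\le\av{G_\lambda e^{-I}}-1\le0 .
\ee
The left side vanishes if and only if $e^I=G_\lambda$ with probability one. The same step sharpens any relation $\av{e^{u-I}}=1$, replacing $\av I\ge\av u$ by $\av I\ge\max_\lambda\av{\ln(1-\lambda+\lambda e^u)}$. This applies to the refined relations with $u=I_{\rm u}-\sigma$~\cite{Ashida,Almanza} and $u=I_{\rm r}-\sigma$~\cite{SU2012b}, where $\sigma$ is the entropy production, $I_{\rm u}$ the unavailable information and $I_{\rm r}$ the final correlation.

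For the converse, we first show that there are no constraints beyond those stated above. Every joint distribution $\mu$ of real variables $(w,I)$ with $A_0<1$ and $A_1\le1$, or with $A_0=A_1=1$, is produced by one measurement and one quench. (For converses to fluctuation relations without feedback, see Ref.~\cite{Alhambra}.) Take a particle at position $n$ on a ring of unit length with a flat potential, and two probability densities $a$ and $b$ on the ring. The detector reports $m=n+z$, where the noise $z$ has density $a$. The feedback switches on the potential $-\kb T\ln b(m-n)$, with $b=0$ representing a hard wall. The partition function is unchanged and $m$ is uniform, so
\be\label{eq:ring}
I=\ln a(z),\qquad w=\ln b(z).
\ee
The measure $e^{-I}\mu$ has total weight $A_0$. It is therefore the image of the length measure on $[0,A_0)$ under some measurable map $z\mapsto(w(z),I(z))$. On this arc we set $a=e^{I(z)}$ and $b=e^{w(z)}$, which integrate to $1$ and $A_1$. On the rest of the ring, if any, we set $a=0$ and $b=(1-A_1)/(1-A_0)$. Both densities are normalized, and the pair in Eq.~\eqref{eq:ring} has the distribution $e^{I}e^{-I}\mu=\mu$, as claimed.

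It remains to choose $I$ for a given $P$. Because $|\ln G_\lambda|\le|w|$, the function $\av{\ln G_\lambda}$ is continuous on $[0,1]$. Let $\lambda_*$ be a maximizer and $G:=G_{\lambda_*}$. For any $\lambda$ and $0<t\le1$, comparison with the point $\lambda_*+t(\lambda-\lambda_*)$ gives
\be
\left\langle t^{-1}\ln\left[1+t\left(G_\lambda/G-1\right)\right]\right\rangle\le0 .
\ee
As $t$ decreases to zero, the quantity being averaged increases to $G_\lambda/G-1$. Monotone convergence, applied with $\lambda=0$ and $\lambda=1$, yields
\be\label{eq:KKT}
\av{1/G}\le1,\qquad \av{e^w/G}\le1 .
\ee
For any $\eta>0$, the choice $I=\ln G+\eta$ thus has $A_0<1$ and $A_1<1$. The ring realizes it with work distribution $P$ and $\av I=\cJ[P]+\eta$. This proves Eq.~\eqref{eq:main}.

If $0<\lambda_*<1$, both relations in Eq.~\eqref{eq:KKT} are equalities, since their sum with weights $1-\lambda_*$ and $\lambda_*$ equals one. We can then take $\eta=0$, and the infimum is attained. If $P$ is a histogram, meaning that it has finitely many values, we can instead raise each value of $I$ slightly above $\ln G$ so that all arcs have rational lengths. A ring of finitely many sites then suffices.

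Equation~\eqref{eq:KKT} also shows when the new bound is an improvement. If $\lambda=0$ is a maximizer, the efficacy $\gamma:=\av{e^w}$~\cite{SU2010,Toyabe} is at most one. Conversely, $\gamma\le1$ implies $\cJ=0$ by Jensen's inequality. Writing $G_\lambda=e^w[\lambda+(1-\lambda)e^{-w}]$ gives the corresponding statement for $\lambda=1$, and so
\be\label{eq:strict}
\cJ>0\iff\gamma>1,\qquad \cJ>\av w\iff\av{e^{-w}}>1 .
\ee
Any process with $\gamma>1$ therefore certifies a definite amount of information, even if it dissipates on average.

The bound is saturated by a broad class of imperfect demons. A reversible engine~\cite{HP}, designed for the conditional distribution $\pi(n|m)$, extracts $w=\ln[\pi(n|m)/P(n)]$. Suppose that with probability $1-\lambda$ its record is replaced by an independent one with the same distribution. Then $P(n|m)=\lambda\pi(n|m)+(1-\lambda)P(n)$, which is precisely the equality condition $e^I=G_\lambda$. The noise makes Eq.~\eqref{eq:SL} strict, but $\av I=\cJ$ holds at every noise level.

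We now turn to the single-electron box of Ref.~\cite{Koski}. Its two degenerate charge states $n=0,1$ are read with error probability $\varepsilon$. After a delay $\tau$, the gate lowers the reported state by $\Delta E$ relative to the other and then returns slowly. The charge flips during the delay with probability $\delta=(1-e^{-2\Gamma_0\tau})/2$, where $\Gamma_0$ is the tunneling rate. The feedback is thus wrong with probability $\eF=\varepsilon(1-\delta)+(1-\varepsilon)\delta$. With $q:=1/(1+e^{\Delta E/\kb T})$, the work distribution derived in Ref.~\cite{Koski} can be written as
\be\label{eq:box}
w=\ln x_\pm+\xi,\qquad x_\pm=1\pm(1-2q),
\ee
where the lower sign occurs with probability $\eF$. The independent variable $\xi$ describes the return ramp. It obeys $\av{e^\xi}=1$, and its mean dissipation $d:=-\av\xi$ vanishes in the quasistatic limit.

When the feedback begins, the box is still in equilibrium and $m$ is a reading of its state with error $\eF$. The mutual information available at that instant is $\cI(\eF)$, where $\cI(\varepsilon):=\ln2+\varepsilon\ln\varepsilon+(1-\varepsilon)\ln(1-\varepsilon)$. The mean work is
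\be\label{eq:boxmean}
\av w=\cI(\eF)-D(\eF\|q)-d,
\ee
with $D$ the binary relative entropy. Even for $d=0$, Eq.~\eqref{eq:SL} is therefore tight only at the single error rate $\eF=q$. In contrast, for all $q\le\eF\le1/2$,
\be\label{eq:boxJ}
\cI(\eF)-\lambda_F d\le\cJ\le\cI(\eF),\qquad \lambda_F:=\frac{1-2\eF}{1-2q}.
\ee
The upper bound is Eq.~\eqref{eq:main}, applied from the start of the feedback. For the lower bound, we take $\lambda=\lambda_F$, so that $1-\lambda_F+\lambda_Fx_\pm=1\pm(1-2\eF)$. Since $\ln G_\lambda$ is convex in $w$, it lies above its tangent at $w=\ln x_\pm$:
\be
\ln G_{\lambda_F}\ge\ln[1\pm(1-2\eF)]+\frac{\lambda_Fx_\pm\,\xi}{1\pm(1-2\eF)} .
\ee
The first term averages to $\cI(\eF)$. The second averages to $-\lambda_Fd\,(x_++x_-)/2=-\lambda_Fd$, which proves Eq.~\eqref{eq:boxJ}.

The mismatch term $D(\eF\|q)$ has disappeared, and at $d=0$ the work distribution alone gives the information exactly. The earlier refinements do not achieve this. For $0<\eF<1/2$ and $d=0$, both the unavailable information of Ref.~\cite{Almanza} and the final correlation vanish, so those bounds reduce to Eq.~\eqref{eq:SL}. The bound of Ref.~\cite{Potts} becomes $\av w\le\ln\gamma$, which is strict because $w$ fluctuates. Table~\ref{tab} evaluates our formulas for the parameters of Ref.~\cite{Koski}. At $\varepsilon=0.13$ the mean work certifies no information, whereas $\cJ$ certifies about $0.26$ nat for a slow ramp.

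\begin{table}[t]
\caption{\label{tab}Lower bounds on the information, in nats, from Eqs.~\eqref{eq:boxmean} and \eqref{eq:boxJ}. We use the nominal values $\Delta E/\kb T=4.3$, $\Gamma_0=2.7$~Hz and $\tau=15$~ms of Ref.~\cite{Koski}, which give $q=0.013$ and $\delta=0.039$. The entries are evaluations of the model, not of measured data.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\varepsilon$ & $\eF$ & $\cI(\eF)$ & $\av w$ & $\cI(\eF)-\lambda_Fd$\\ \hline
0.02 & 0.057 & 0.47 & $0.43-d$ & $0.47-0.91d$\\
0.05 & 0.085 & 0.40 & $0.31-d$ & $0.40-0.85d$\\
0.13 & 0.159 & 0.26 & $0.00-d$ & $0.26-0.70d$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Next we ask how much more can be inferred if the demon is known to observe only two states. We call an engine \emph{two-state} if it makes one initial measurement, whose outcome depends on the microstate only through a variable $n=0,1$ with $P(0)=P(1)=1/2$. The detector may be asymmetric or analog, and the feedback may act on unmeasured degrees of freedom. We call a positive function $g$ on $[0,\infty)$ \emph{admissible} if it is nondecreasing, $\ln g$ is concave, and
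\be\label{eq:adm}
g(x)+g(2-x)\le2\qquad(0\le x\le2).
\ee
Every two-state engine obeys
\be\label{eq:two}
\av I\ge\cJ_2[P]:=\sup_{g\ \rm admissible}\av{\ln g(e^w)} .
\ee
This cost is again exact. For every histogram $P$ with finite $\cJ_2[P]$, there are two-state engines with $\av I\le\cJ_2[P]$ whose work distributions approach $P$ in total variation. No smaller cost is possible in such a limit, because $g$ can be capped so that $\ln g$ is bounded.

To derive Eq.~\eqref{eq:two}, fix $m$ and let $x_n$ be the mean of $e^w$ when the protocol of $m$ starts from $n$. The JE gives $x_0+x_1=2$. By Jensen's inequality, the mean of $\ln g(e^w)$ at this $m$ is at most
\be
\begin{split}
\sum_nP(n|m)\ln g(x_n)\le{}&\sum_nP(n|m)\ln[2P(n|m)]\\
&+\ln\frac{g(x_0)+g(x_1)}2 ,
\end{split}
\ee
where we used the concavity of the logarithm. The last term is nonpositive, and averaging over $m$ gives Eq.~\eqref{eq:two}.

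For the converse, let $\mathcal X$ consist of zero and the finitely many values of $e^w$. A \emph{block} is a number $\varepsilon\in[0,1]$ together with two distributions $Q_0,Q_1$ on $\mathcal X$ whose means add up to at most $2$. Its output is $(1-\varepsilon)Q_0+\varepsilon Q_1$ and its cost is $\cI(\varepsilon)$. To realize a block, we add an unmeasured coordinate $y$, uniform on $[0,1)$, and read $n$ with error $\varepsilon$. We then switch on the potential $-\kb T\ln b$, where the function $b(y)$ has distribution $Q_0$ if $n=m$ and $Q_1$ otherwise. If the two means add up to less than $2$, we raise $b$ on an arbitrarily small range of $y$ to make up the difference. Then $\Delta F=0$ and $e^w=b$. A coin toss included in the record realizes any mixture of blocks at the averaged cost.

The blocks form a compact set, so the least cost $K$ of a mixture is a convex, lower semicontinuous function of its output. Such a function is the supremum of its affine minorants~\cite{Rockafellar}. Hence $K(P)$ is the supremum of $\av{f(e^w)}$ over functions $f$ on $\mathcal X$ whose average over the output of each block is at most its cost. Given such an $f$, let $\hat f(x)$ be the largest average of $f$ over distributions on $\mathcal X$ with mean at most $x$. This function is finite, nondecreasing and concave on $[0,\infty)$, and $\hat f\ge f$ on $\mathcal X$. Taking the maximizing distributions at $x$ and $2-x$ as $Q_0$ and $Q_1$, we obtain
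\be
(1-\varepsilon)\hat f(x)+\varepsilon\hat f(2-x)-\cI(\varepsilon)\le0 .
\ee
The maximum of the left side over $\varepsilon$ is $\ln[(e^{\hat f(x)}+e^{\hat f(2-x)})/2]$. Thus $g=e^{\hat f}$ is admissible, and $K(P)\le\cJ_2[P]$, which completes the proof.

The choice $g=1-\lambda+\lambda x$ shows that $\cJ_2\ge\cJ$. Another admissible choice gives, for every $\kappa\ge0$,
\be\label{eq:tanh}
\av I\ge\left\langle\ln\left\{1+\tanh[\kappa(e^w-1)]\right\}\right\rangle .
\ee
For the box with $d=0$, we set $\tanh[\kappa(1-2q)]=1-2\eF$, and the right side equals $\cI(\eF)$. Equation~\eqref{eq:tanh} is therefore tight for \emph{every} $\Delta E>0$ and \emph{every} $0<\eF<1/2$. This includes the range $\eF<q$, in which Eq.~\eqref{eq:strict} gives only $\cJ=\av w<\cI(\eF)$.

Equation~\eqref{eq:main} also has a quantum form. Let the system and bath have any finite dimension and start in the Gibbs state $\rho=\sum_ip_i|i\rangle\langle i|$ of their total Hamiltonian. The demon alternates efficient measurements on the system (one Kraus operator per outcome) with joint unitaries, all chosen according to earlier outcomes. The work is the difference between projective measurements of the total energy at the end and at the start, so it includes the energy exchanged with the detector. The information $I_{\rm QC}$ is the mean drop of the von Neumann entropy $S$ of the system, conditioned on the record and summed over the demon's measurements. This is the QC-mutual information~\cite{SU2008} for one measurement and the QC-transfer entropy~\cite{Yada} for many. We show that
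\be\label{eq:quantum}
I_{\rm QC}\ge\cJ[P].
\ee
The classical proof does not carry over directly, because the fluctuation theorems for $I_{\rm QC}$ insert additional projective measurements~\cite{Funo,Gong,Yada}. These can change $P$, and we use none.

Let $M_m$ be the product of all operators applied for the record $m$, and let $\pi=\sum_f\pi_f|f\rangle\langle f|$ be the Gibbs state of the corresponding final Hamiltonian. With $X:=M_m\rho^{1/2}$, we have $P(i,m,f)=|\langle f|X|i\rangle|^2$ and $e^w=\pi_f/p_i$. The conditional state is $\rho_m=XX^\dagger/P(m)$. Following the method of left and right multiplication~\cite{Petz}, we define $\cL(Y):=(1-\lambda)Y\rho+\lambda\pi Y$. This map is positive definite for the inner product $(Y,Z)={\rm tr}\,Y^\dagger Z$, with eigenvectors $|f\rangle\langle i|$ and eigenvalues $p_iG_\lambda$. Since $-\av{\ln p_i}=S(\rho)$,
\be\label{eq:q1}
\av{\ln G_\lambda}=S(\rho)+\sum_m\big(X,(\ln\cL)X\big),
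\ee
where $X$ and $\cL$ depend on $m$.

Take the singular value decomposition $X=\sum_j\sqrt{s_j}\,Y_j$, with $Y_j=|u_j\rangle\langle v_j|$ and orthonormal bases $\{u_j\}$, $\{v_j\}$. Then $(Y_j,\cL Y_k)=c_j\delta_{jk}$, where the positive numbers
\be
c_j=(1-\lambda)\langle v_j|\rho|v_j\rangle+\lambda\langle u_j|\pi|u_j\rangle
\ee
add up to one. For $t\ge0$, put $Y=\sum_j\sqrt{s_j}\,Y_j/(c_j+t)$. Both $(X,Y)$ and $(Y,(\cL+t)Y)$ equal $\sum_js_j/(c_j+t)$, so the Cauchy--Schwarz inequality gives
\be
\big(X,(\cL+t)^{-1}X\big)\ge\sum_j\frac{s_j}{c_j+t}.
\ee
Using $\ln c=\int_0^\infty[(1+t)^{-1}-(c+t)^{-1}]\,dt$, we obtain
\be\label{eq:q2}
\big(X,(\ln\cL)X\big)\le\sum_js_j\ln c_j\le-P(m)S(\rho_m).
\ee
The last step is Gibbs' inequality, since $s_j/P(m)$ are the eigenvalues of $\rho_m$. Equations~\eqref{eq:q1} and \eqref{eq:q2} give $\cJ\le S(\rho)-\sum_mP(m)S(\rho_m)$.

Unitaries preserve entropy, so this last quantity is the sum of the mean entropy drops of system plus bath in the individual measurements. For one such measurement, purify the preceding conditional state with a reference $R$. The total state stays pure for each outcome, and the average state of the bath and $R$ is unchanged. The drop for system plus bath is thus the Holevo information between the outcome and $R$~\cite{Buscemi}. The drop for the system alone is the Holevo information between the outcome and $R$ together with the bath. The second is at least the first, because Holevo information cannot increase under a partial trace. This proves Eq.~\eqref{eq:quantum}. The finite ring is a quantum engine with diagonal Kraus operators and $I_{\rm QC}=\av I$. The least information needed for a given histogram is therefore the same for classical and quantum demons.

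Finally, the classical bound can be applied to a finite data set. Suppose that each cycle starts in equilibrium, independently of the past, while the demon may adapt its strategy to earlier cycles. Let $I_j$ be the stochastic information in cycle $j$ given that past, and let $\hat P_N$ be the empirical distribution of the first $N$ work values. For any $0<\alpha<1$, with probability at least $1-\alpha$ and for all $N$ simultaneously,
\be\label{eq:finite}
\frac1N\sum_{j=1}^NI_j\ge\cJ[\hat P_N]-\frac1N\ln\frac{N+1}{\alpha}.
\ee
The proof adapts the universal portfolio argument~\cite{Cover,Orabona}. By Eq.~\eqref{eq:pair}, $Z_N=\int_0^1d\lambda\prod_{j\le N}G_\lambda(w_j)e^{-I_j}$ is a nonnegative supermartingale with $Z_0=1$. By Ville's maximal inequality, it ever reaches $1/\alpha$ with probability at most $\alpha$. The product $\prod_jG_\lambda(w_j)$ is a nonnegative combination of the polynomials $\binom Nk\lambda^k(1-\lambda)^{N-k}$, each of which is at most one and has integral $1/(N+1)$. Hence $(N+1)Z_N\ge\exp(N\cJ[\hat P_N]-\sum_jI_j)$, and Eq.~\eqref{eq:finite} follows. For the $N=1025$ cycles taken at $\varepsilon=0.13$ in Ref.~\cite{Koski} and $\alpha=0.01$, the correction is only $0.011$ nat.

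In conclusion, we have found the least information behind any work distribution for processes that start in equilibrium, together with the corresponding costs for two-state and quantum engines. These costs are computed from the work alone, without the measurement record, a model of the detector or a time-reversed experiment. For the quasistatic single-electron box, they turn the generalized second law, which is tight at one error rate, into an equality at all error rates below one half. Our results are theoretical. They can be tested on existing work histograms, including those of demons that lose work on average.

\end{document}
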